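\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\zL}{\Lambda}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\Alt}{\operatorname{Alt}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\begin{document}
\title{Generic quadratic Poisson tensors,\\ classical $r$-matrices, and\\ stable Poisson cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all large $n$, we find the exact dimension of the variety of quadratic Poisson tensors of $\C^n$ and all its irreducible components of nearly maximal dimension. The largest component is unique, and its members are strongly $r$-matrix induced. We solve the same problem for the skew-symmetric solutions of the classical Yang--Baxter equation in $\mathrm{gl}(n,\C)$, for Poisson structures on projective space, and for quadratic deformations of the polynomial ring. The proof rests on a decomposition of an arbitrary quadratic Poisson tensor into a strongly $r$-matrix induced part and a compatible part that depends on few parameters. Finally, in any fixed range of degrees and for large $n$, we compute the Poisson cohomology of the general member of the largest component. In this range it is generated by the stabilizer.
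\end{abstract}

\section{Introduction}

Let $V=\C^n$ and $\g=\mathrm{gl}(V)$. Quadratic Poisson tensors and classical $r$-matrices solve the same equation $[\zL,\zL]=0$ in two graded Lie algebras, namely $\oplus_p S^pV^*\otimes\wedge^pV$ and $\wedge\g$. Viewing matrices as linear vector fields gives a homomorphism $J$ from the second onto the first. Following Ammar, Kass, Masmoudi and Poncin \cite{AKMP}, a quadratic Poisson tensor $\zL$ is \emph{strongly $r$-matrix induced} (SRMI) if $\zL=Jr$ for an $r$-matrix $r\in\wedge^2\g_\zL$, where $\g_\zL\subset\g$ is the stabilizer of $\zL$. These authors take up the open question of which tensors come from $r$-matrices; not all do \cite{MMR}. They split the first thirteen classes of the three-dimensional classification into a major SRMI part and a small compatible part, and they relate Poisson cohomology to Koszul cohomology.

Quadratic Poisson tensors are classified for $n=3$ \cite{DH}, \cite{LX}. For $n=4$, the components of the variety of divergence-free tensors are known \cite{CL}, \cite{LPT}, \cite{Py}. In higher dimension, particular components have been found, of diagonal type \cite{LP}, of elliptic type \cite{PS}, or with toric degenerations \cite{MPS}. The full classification is considered out of reach already for $n=5$ \cite{MPS}. The classification of skew-symmetric $r$-matrices includes that of commutative matrix algebras \cite{BD}.

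In this paper, we determine how large these two varieties are and what their generic points look like. For a subspace $B\subset V$, set
$$\fa_B=\{v\in\g:\ \operatorname{im}v\subset B\subset\ker v\}.$$
The Lie algebra $\fa_B\oplus\C\,\mathrm{id}$ is abelian. For $\dim B=\lceil n/2\rceil$, it has the largest dimension allowed by Schur's theorem \cite{Sc}. Our main result states that, for large $n$, \emph{the variety of quadratic Poisson tensors has dimension
$$\frac{n^2(n^2+28)}{64}\quad(n\text{ even}),\qquad \frac{(n^2-1)(n^2+31)}{64}\quad(n\text{ odd}),$$
and its only component of this dimension consists of the tensors $Jr$ with $r\in\wedge^2(\fa_B\oplus\C\,\mathrm{id})$ and $\dim B=\lceil n/2\rceil$. The tensors that are not SRMI lie in a subvariety whose dimension is smaller by at least $n^3/720$.}

The closest earlier results known to us concern linear Poisson tensors and other bilinear structures. Neretin \cite{Ne} showed that $n$-dimensional Lie algebras depend on $\frac2{27}n^3+O(n^{8/3})$ parameters. This parallels the enumeration of $p$-groups by Higman and Sims \cite{Hi}, \cite{Si}, whose error term was improved by Newman and Seeley, see \cite{BNV}; compare also \cite{Poo}. We borrow from Sims the idea of fixing the structure constants that involve a few well-chosen generators.

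In Section 2, we put the Jacobi and Yang--Baxter equations in a common form. In Section 3, we prove that every solution is the sum of an abelian solution and a compatible one taken from a family of dimension $O(n^{7/2})$, see Theorem \ref{dec}. Section 4 provides two estimates which together remove this error term. The main result, Theorem \ref{main}, follows in Section 5, with its projective and noncommutative consequences. Section 6 contains the computation of Poisson cohomology, Theorem \ref{coh}. Section 7 discusses the scope of these results.

\section{Standard strongly $r$-matrix induced structures}

\subsection{Poisson tensors and $r$-matrices as quadrilinear forms}

Set $W=V^*$. Throughout, $n$ is large, the letters $u,u',u_i$ denote vectors, and $w,w',w_i$ denote covectors. The rule
$$(v\wedge v')(u,u';w,w')=w(vu)\,w'(v'u')-w(v'u)\,w'(vu')$$
identifies $\wedge^2\g$ with the space of quadrilinear forms such that
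\begin{equation}\label{skew}
\zL(u',u;w',w)=-\zL(u,u';w,w').
\end{equation}
Quadratic bivector fields are the forms that are, in addition, symmetric in $u,u'$. Their bracket is $\{w,w'\}(x)=\frac12\zL(x,x;w,w')$.

We treat two cases at once. In the \emph{Poisson case}, $\cT=S^2W\otimes\wedge^2V$ and $\cX\subset\cT$ is the variety of Poisson tensors. In the \emph{Yang--Baxter case}, $\cT=\wedge^2\g$ and $\cX$ is the variety of classical $r$-matrices. Elements of $\cX$ are called \emph{solutions}.

Let $\zL(u,u';w)\in V$ and $\zL(u;w,w')\in W$ be obtained by leaving free the argument $w'$ and the argument $u'$, respectively. For $\zL,M\in\cT$, define a form in $(u_1,u_2,u_3;w_1,w_2,w_3)$ by
\begin{equation}\label{star}
\zL*M=\Alt\big\langle M(u_3;w_3,w_2),\ \zL(u_1,u_2;w_1)\big\rangle .
\end{equation}
In the Poisson case, $\Alt$ is the sum over the cyclic permutations of the $u_i$ and, independently, of the $w_i$. In the Yang--Baxter case, it is the signed sum over the six simultaneous permutations of the $u_i$ and the $w_i$.

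In both cases $\cX=\{\zL:\zL*\zL=0\}$. Indeed, in the first case the pairing in (\ref{star}), taken at $M=\zL$ and $u_i=x$, is $2\{w_1,\{w_3,w_2\}\}(x)$. In the second it is a matrix coefficient of $r_{23}r_{21}$, whose alternation is $[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$. We write
$$\partial_\zL M=[\zL,M]=\zL*M+M*\zL,$$
which is the Schouten bracket up to normalization.

For subspaces $P\subset V$ and $Q\subset W$, let $\cT(P,Q)$ be the space of tensors that vanish as soon as one argument lies in $P$ or in $Q$. By (\ref{skew}), it suffices to test one vector slot and one covector slot. If $P$ and $Q$ have codimensions $a$ and $b$, this space has dimension
\begin{equation}\label{N}
N(a,b)=\tbinom{a+1}2\tbinom b2,\qquad\text{resp.}\qquad
N(a,b)=\tbinom{ab}2=\tbinom{a+1}2\tbinom b2+\tbinom a2\tbinom{b+1}2 .
\end{equation}

\begin{lem}\label{one}
Let $\zL\in\cT$ and $M\in\cT(P,Q)$.

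(i) If $u_1,u_2\in P$ and $w_1\in Q$, then $M*M$ vanishes and $[\zL,M]$ takes the value $M(u_3,\zL(u_1,u_2;w_1);w_3,w_2)$.

(ii) If $u_3\in P$ and $w_2,w_3\in Q$, then $[\zL,M]$ takes the value $M(u_1,u_2;w_1,\zL(u_3;w_3,w_2))$.
\end{lem}

\begin{proof}
Each summand pairs a vector, which involves two $u_i$ and one $w_i$, with a covector, which involves the other three arguments. In (i), every such vector built from $M$ vanishes. A covector built from $M$ survives only if its arguments are $u_3,w_2,w_3$, and this singles out the identity permutation. The proof of (ii) is the same with the roles exchanged.
\end{proof}

\begin{lem}\label{canc}
Let $M\in\cT(P,Q)$ and $\alpha,\alpha',\beta,\beta'\in\g$. Assume that, for arguments taken among given $u_i$ and $w_i$,
\begin{equation}\label{cong}
\begin{aligned}
\zL(u,u';w)&\equiv w(\alpha u)\,u'+w(\alpha'u')\,u &&\bmod P,\\
\zL(u;w,w')&\equiv w(\beta u)\,w'-w'(\beta'u)\,w &&\bmod Q.
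\end{aligned}
\end{equation}
Then the value of $[\zL,M]$ at the $u_i,w_i$ is
\begin{equation}\label{val}
\Alt\Big(w_1((\alpha-\beta)u_1)\,M(u_3,u_2;w_3,w_2)+w_1((\alpha'-\beta')u_2)\,M(u_3,u_1;w_3,w_2)\Big).
\end{equation}
\end{lem}

\begin{proof}
The terms in $\alpha,\alpha'$ are $\zL*M$. Moreover,
$$M*\zL=\Alt\big(w_3(\beta u_3)M(u_1,u_2;w_1,w_2)-w_2(\beta'u_3)M(u_1,u_2;w_1,w_3)\big).$$
Relabel $(1,2,3)$ as $(2,3,1)$ in the first term and as $(3,1,2)$ in the second, and use (\ref{skew}).
\end{proof}

For $v,v'\in\g$, with $v'=v$ in the Poisson case, define $\Theta=\Theta(v,v')\in\cT$ by either of the equivalent formul\ae
\begin{equation}\label{theta}
\begin{aligned}
\Theta(u,u';w)&=w(vu)\,u'+w(v'u')\,u-w(u)\,vu'-w(u')\,v'u,\\
\Theta(u;w,w')&=w(vu)\,w'-w'(v'u)\,w-w(u)\,w'\circ v+w'(u)\,w\circ v'.
\end{aligned}
\end{equation}
Then $\Theta(v,0)=v\wedge\mathrm{id}$, and $\Theta(v,v)=J(v\wedge\mathrm{id})=v\wedge\cE$, where $\cE$ is the Euler field. We write $\Theta(v)$ for the first tensor in the Yang--Baxter case and for the second in the Poisson case. Lemma \ref{canc}, with $P=0$ and $Q=0$, shows that for any $M\in\cT$,
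\begin{equation}\label{orth}
[\Theta(v,v'),M]\ \text{ vanishes at arguments such that all }w_i(u_j)=0 .
\end{equation}

\subsection{Standard solutions and defect}

For a subspace $B\subset V$, we always write $b=\dim B$ and $a=n-b$. Set $\cN(B)=\cT(B,B^\perp)$. This is $S^2B^\perp\otimes\wedge^2B$ in the Poisson case and $\wedge^2\fa_B$ in the Yang--Baxter case. By (\ref{star}), $\rho*\rho'=0$ for all $\rho,\rho'\in\cN(B)$.

\begin{defi}
A tensor $\rho+\Theta(v)$ with $\rho\in\cN(B)$ and $v\in\fa_B$ is \emph{standard}. The set of standard tensors with $\dim B=b$ is denoted by $\Sigma_b$.

A solution $\zL$ has \emph{defect at most $m$} if there are subspaces $T\subset S\subset V$ with $\dim S/T\le m$, and $v,v'\in\g$ that vanish on $T$ and take values in $S$, such that
$$\zL-\Theta(v,v')\in\cT(T,S^\perp).$$
\end{defi}

\begin{prop}\label{std}
(i) Standard tensors are solutions. In the Poisson case they are SRMI.

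(ii) The set $\Sigma_b$ is closed and irreducible, of dimension at most $D_b:=N(a,b)+2ab$. If $a,b\ge2$, its dimension is $D_b$ and it lies in no other $\Sigma_{b'}$.

(iii) Solutions of defect $0$ are standard.
\end{prop}

\begin{proof}
(i) Standard tensors are the elements of $\wedge^2(\fa_B\oplus\C\,\mathrm{id})$, or their images under $J$, and this Lie algebra is abelian.

(ii) The triples $(B,\rho,v)$ form a vector bundle of total dimension $D_b$ over a Grassmannian. In dual bases, consider the trace $\sum_k\zL(u,e_k;w,e^k)$, an element of $\g$. It sends $\rho+\Theta(v)$ to $nv$, so a standard tensor determines $\rho$ and $v$. Hence our bundle is a subbundle of the trivial bundle with fiber $\cT$, and its projection $\Sigma_b$ is closed and irreducible.

Let $a,b\ge2$. For general $\rho\in\cN(B)$, the space $B$ is both the span of the $\rho(u,u';w)$ and the largest subspace of $V$ that annihilates $\rho$. These open conditions hold for $q_1\otimes\omega_1+q_2\otimes\omega_2$, where $q_1,q_2$ are independent nondegenerate quadratic forms on $V/B$ and $\omega_1,\omega_2$ are nonzero bivectors whose supports span $B$. If such a $\rho$ lies in $\cN(B')$, then $B\subset B'\subset B$. Both remaining claims follow.

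(iii) Here $T=S=B$, and only the Yang--Baxter case needs proof. Let $\zL=\rho+\Theta(v,v')$ with $v,v'\in\fa_B$. Lemma \ref{canc} and (\ref{theta}) give $[\Theta(v,v'),\rho]=0$. Since $\mathrm{id}$ is central and $v$ commutes with $v'$, also $[v\wedge\mathrm{id},\Theta(0,v')]=0$. So $r=\Theta(0,v')$ is a solution.

Using $v'^2=0$, one finds from (\ref{star}) that $r*r$ is the operator
$$(v'_1v'_2+v'_2v'_3+v'_1v'_3)(c-c^{-1})$$
on $V^{\otimes3}$, where $v'_i$ is $v'$ acting on the $i$-th factor and $c$ is the cyclic shift. Suppose $v'u\ne0$, and choose $t\in\ker v'$ independent of $v'u$. The operator sends $u\otimes u\otimes t$ to $\pm(v'u\otimes t\otimes v'u-t\otimes v'u\otimes v'u)\neq0$. Hence $v'=0$.
\end{proof}

\section{Decomposition of quadratic structures in a finite-dimensional vector space}

The pairs formed by a subspace $B$ and a coset of $\cN(B)$ in $\cT$ make up vector bundles over the Grassmannians of $V$. We say that a set of solutions is \emph{covered by $t$ parameters} if each of its elements lies in a coset belonging to a fixed constructible family of such pairs, of dimension at most $t$.

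We prove such statements as follows. To each solution we attach auxiliary choices, subject to constructible conditions, which define a subspace $B$. We then record data that depend algebraically on the solution and the choices, and that range over a set of dimension at most $t$. If equal data imply equal $B$ and equal cosets, the theorem on fiber dimensions shows that the cosets form a family of dimension at most $t$.

\begin{theo}\label{dec}
For large $n$, the variety $\cX$ is covered by $8n^{7/2}$ parameters. Consequently, there is a constructible set $\cX'\subset\cX$ of dimension at most $8n^{7/2}$ such that every solution reads
$$\zL=\rho+\zL',\qquad \rho\in\cN(B)\text{ for some }B,\quad \zL'\in\cX',\quad[\rho,\zL']=0 .$$
\end{theo}

\begin{proof}
Fix $\zL\in\cX$ and set $s=\lceil\sqrt n\rceil$. For $l$ general triples $(u_i,u'_i,w_i)$, let $d_l$ be the dimension of the span of the $l^3$ vectors $\zL(u_i,u'_j;w_h)$. The sequence $d_l$ is nondecreasing and bounded by $n$. Hence $d_{k+1}-d_k\le s$ for some $k$ with $s\le k<2s$.

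As $(k+1)^3>n$, one of the vectors attached to $k+1$ general triples is a linear combination of the others. We may permute the $u_i$, the $u'_j$ and the $w_h$ independently, so this holds for $\zL(u_{k+1},u'_{k+1};w_{k+1})$.

Choose $k$ general triples and general bases $(e_i)$, $(e'_j)$ of $V$ and $(f_h)$ of $W$. Let $B$ be the span of the $k^3$ vectors attached to the triples. Append $(e_i,e'_j,f_h)$ as a last triple, and let $B_{ijh}$ be the span of all resulting vectors other than $\zL(e_i,e'_j;f_h)$. Then
\begin{equation}\label{Bijh}
\zL(e_i,e'_j;f_h)\in B_{ijh},\qquad\dim B_{ijh}/B\le s\qquad\text{for all }i,j,h.
\end{equation}
We record:
\begin{enumerate}
\item the $k$ triples and the three bases ($3kn+3n^2$ parameters);
\item the values of $\zL$ in which some argument comes from the $k$ triples (at most $3kn^3$ parameters, by (\ref{skew}));
\item the classes of the $\zL(e_i,e'_j;f_h)$ modulo $B$.
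\end{enumerate}
Items 1 and 2 determine $B$ and all $B_{ijh}$. By (\ref{Bijh}), item 3 adds at most $sn^3$ parameters. The total is at most $8n^{7/2}$.

Suppose that two solutions $\zL$ and $\zL+M$ have the same data. By item 3, all vectors $M(u,u';w)$ lie in $B$. By item 2, $M\in\cT(P,Q)$, where $P$ and $Q$ are spanned by the vectors and the covectors of the $k$ triples. Apply Lemma \ref{one}(i) to the equation $[\zL,M]+M*M=0$. It shows that $M$ vanishes when a vector argument lies in $B$. Hence $M\in\cN(B)$, which proves the first claim.

For the second, choose a constructible set $\cX'$ of solutions, of dimension at most $8n^{7/2}$, that meets each of the cosets obtained. If $\zL'$ and $\zL'+\rho$ are solutions with $\rho\in\cN(B)$, then $[\zL',\rho]=-\rho*\rho=0$.
\end{proof}

Denote by $\varrho(\zL,B)$ the rank of $\partial_\zL$ on $\cN(B)$. It only depends on the coset $\zL+\cN(B)$.

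\begin{lem}\label{count}
Let $\cC\subset\cX$ be an irreducible subvariety with a dense subset covered by $t$ parameters. Then, for all $\zL$ in a dense subset of $\cC$, there is a subspace $B$ with
$$0\le\varrho(\zL,B)\le t+N(a,b)-\dim\cC .$$
\end{lem}

\begin{proof}
Split the family of cosets into finitely many constructible pieces on which $b$ and $\varrho$ are constant. The solutions in a coset, if any, form an affine space of dimension $N(a,b)-\varrho$. So each piece covers a constructible set of solutions of dimension at most $t+N(a,b)-\varrho$. One of these sets contains a dense subset of $\cC$.
\end{proof}

\section{Rank of the coboundary operator and defect}

We show that a small rank forces a small defect, and that a small defect improves the count of Theorem \ref{dec}.

\begin{lem}\label{lin}
Let $U\to G$, $x\mapsto\bar x$, be a linear surjection with $\dim G\ge3$. If a bilinear map $\varphi:U\times U\to G$ satisfies $\bar x\wedge\bar y\wedge\varphi(x,y)=0$, then $\varphi(x,y)=\lambda(x)\bar y+\lambda'(y)\bar x$ for unique linear forms $\lambda,\lambda'$.
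\end{lem}

\begin{proof}
We have $\varphi=\lambda\bar y+\lambda'\bar x$ for unique rational functions $\lambda,\lambda'$ of $(x,y)$. By Cramer's rule, their denominators divide every $2\times2$ minor of $(\bar x,\bar y)$. These minors have no common factor. So $\lambda$ and $\lambda'$ are polynomials, of bidegrees $(1,0)$ and $(0,1)$.
\end{proof}

\begin{prop}\label{rank}
Let $n$ be large, $\zL\in\cX$, $a,b\ge2n/5$, and $\varrho=\varrho(\zL,B)\le n^4/6000$. Then $\zL$ has defect at most $360\varrho/n^3$.
\end{prop}

\begin{proof}
\emph{Step 1: the subspaces $S$ and $T$.} Suppose there are $l\le n/30$ triples such that the $3l$ vectors $u_j$, $u'_j$, $\zL(u_j,u'_j;w_j)$ are independent modulo $B$. Let $P$ be the span of the $u_j,u'_j$, and $Q$ that of the $w_j$. By Lemma \ref{one}(i), an element of $\cT(B+P,B^\perp+Q)$ killed by $\partial_\zL$ is also annihilated by the $l$ vectors $\zL(u_j,u'_j;w_j)$. With $b'=\operatorname{codim}(B^\perp+Q)\ge b-l$, Equation (\ref{N}) gives
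$$\varrho\ \ge\ N(a-2l,b')-N(a-3l,b')\ \ge\ l(a-3l)\tbinom{b-l}2\ \ge\ l\,n^3/60 .$$
Since $60\varrho/n^3\le n/100$, a maximal family of triples with this independence property has at most $60\varrho/n^3$ members. Let $S$ be spanned by $B$ and by the $3l$ vectors of such a family. By maximality, $u$, $u'$ and $\zL(u,u';w)$ are always dependent modulo $S$.

Dually, suppose that $3l$ covectors $w_j$, $w'_j$, $\zL(u_j;w_j,w'_j)$ are independent modulo $B^\perp$, with $l\le n/30$. Lemma \ref{one}(ii) yields
$$\varrho\ \ge\ l(b-3l)\tbinom{a-l+1}2\ \ge\ l\,n^3/60 .$$
A maximal family, together with $B^\perp$, spans a subspace $T^\perp$ modulo which $w$, $w'$ and $\zL(u;w,w')$ are always dependent. We have $T\subset B\subset S$ and $\dim S/T\le360\varrho/n^3$. Both $\dim T$ and $\dim V/S$ are at least $0.37n$.

By Lemma \ref{lin}, the congruences (\ref{cong}) hold for all arguments, modulo $S$ and $T^\perp$, with suitable $\alpha,\alpha',\beta,\beta'\in\g$. In the Poisson case, uniqueness gives $\alpha'=\alpha$ and $\beta'=\beta$.

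\emph{Step 2: $\alpha=\beta$ and $\alpha'=\beta'$.} Fix $u,w$, and let $M\in\cT(S+\C u,T^\perp+\C w)$. This subspace of $\cN(B)$ has dimension greater than $n^4/6000$. In both cases, the value of (\ref{val}) at $u_1=u$, $w_1=w$ is
$$2\,w((\alpha-\beta)u)\,M(u_3,u_2;w_3,w_2).$$
If the scalar factor were nonzero, $\partial_\zL$ would be injective on our subspace, contradicting the bound on $\varrho$. So $\alpha=\beta$. In the Yang--Baxter case, the value at $u_2=u$, $w_1=w$ is $w((\alpha'-\beta')u)\,M(u_3,u_1;w_3,w_2)$, and $\alpha'=\beta'$ follows in the same way. Set $v=\alpha$ and $v'=\alpha'$.

\emph{Step 3: kernels and images.} The first congruence and (\ref{skew}) give
$$vu\otimes u'+v'u'\otimes u+u\otimes vu'+u'\otimes v'u=0\quad\text{in }(V/S)^{\otimes2}.$$
Reduce both factors modulo $u$ and let $u'$ vary. We get $vu,v'u\in S+\C u$ for all $u$. Thus $v$ and $v'$ are scalars $\kappa,\kappa'$ modulo $S$. The relation becomes $2\kappa\,u\otimes u'+2\kappa'\,u'\otimes u=0$, so $v$ and $v'$ take values in $S$.

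The second congruence and (\ref{skew}) give, for $t,t'\in T$,
$$vt'\otimes t-t\otimes v't'+t'\otimes vt-v't\otimes t'=0\quad\text{in }V^{\otimes2}.$$
The same argument shows that $v$ and $v'$ vanish on $T$. Comparing (\ref{cong}) with (\ref{theta}), we obtain $\zL-\Theta(v,v')\in\cT(T,S^\perp)$.
\end{proof}

\begin{prop}\label{boot}
For an integer $m\ge1$, the solutions of defect at most $m$ are covered by $36m^2n^2$ parameters.
\end{prop}

\begin{proof}
Write $\zL=\zL'+\Theta(v,v')$ with $\zL'\in\cT(T,S^\perp)$. Choose a basis adapted to a splitting $V=A\oplus Z\oplus T$ with $S=Z\oplus T$. Let $W=A^*\oplus Z^*\oplus T^*$ be the dual splitting. Call an argument \emph{exceptional} if it lies in $Z$ or $Z^*$.

Let $B\subset S$ be spanned by $T$ and the vectors $\zL'(u,u';w)$ with $u,u'\in A$ and $w\in T^*$. Choose at most $m$ such triples $(u,u',w)$ whose vectors span $B$ modulo $T$. We record:
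\begin{enumerate}
\item the basis, $v$, $v'$ and the triples (at most $3n^2+3mn$ parameters);
\item the components of $\zL'$ with at least two exceptional arguments (at most $6m^2n^2$);
\item the values of $\zL'$ with one exceptional argument and another argument taken from the triples (at most $24m^2n^2$).
\end{enumerate}
These data determine $B$. Let $\zL$ and $\zL+M$ be solutions with the same data, so that $M\in\cT(T,S^\perp)$. We must show that $M\in\cN(B)$.

First, $M(u,u';w)\in B$. For $u,u'\in A$ and $w\in T^*$, this follows from the definition of $B$, which is the same for both solutions. If an argument is exceptional, item 2 shows that the vector lies in $T$. If an argument lies in $T$ or $A^*$, the vector vanishes.

Next, evaluate $[\zL,M]+M*M=0$ with $(u_1,u_2,w_1)$ one of the chosen triples, $u_3\in A$, and $w_2,w_3\in T^*$. By (\ref{orth}), we may replace $\zL$ by $\zL'$. Every summand now pairs a vector of $S$ with a covector of $T^\perp$, so only their components in $Z$ and $Z^*$ matter. By item 3, these components vanish for any factor built from $M$ that contains $u_1$, $u_2$ or $w_1$. As in Lemma \ref{one}, a single term remains:
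$$M(u_3,\zL'(u_1,u_2;w_1);w_3,w_2)=0 .$$
Thus $M(u,x;w,w')=0$ for $x\in B$, $u\in A$ and $w,w'\in T^*$. The same holds if one of $u,w,w'$ is exceptional, by item 2, or lies in $T$ or $A^*$. Hence $M\in\cN(B)$.
\end{proof}

\section{Components of large dimension}

Set $D=\max_bD_b$. In the Poisson case,
$$D_b=\tfrac14\,ab\,\big((a+1)(b-1)+8\big).$$
For odd $n$, both $ab$ and $(a+1)(b-1)$ are maximal exactly when $b=(n+1)/2$. For $n=2k$, we have $4D_k=k^2(k^2+7)$, while $4D_b\le(k^2-1)(k^2+8)$ for $b\neq k$. So the maximum is attained only at $b=\lceil n/2\rceil$. In the Yang--Baxter case, $D_b=ab(ab+3)/2$.

\begin{theo}\label{main}
The following statements hold for all large $n$.

(i) If $\cC\subset\cX$ is an irreducible subvariety with $\dim\cC\ge D-\mu n^3$, where $0\le\mu\le10^{-8}n$, then a dense subset of $\cC$ has defect at most $720\mu$.

(ii) The irreducible components of $\cX$ of dimension greater than $D-n^3/720$ are exactly the $\Sigma_b$ with $D_b>D-n^3/720$.

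(iii) The variety of quadratic Poisson tensors of $\C^n$ has dimension $n^2(n^2+28)/64$ for even $n$, and $(n^2-1)(n^2+31)/64$ for odd $n$. Its only component of this dimension is $\Sigma_{\lceil n/2\rceil}$. The tensors that are not SRMI lie in a subvariety of dimension at most $D-n^3/720$.

(iv) The variety of skew-symmetric classical $r$-matrices of $\mathrm{gl}(n,\C)$ has dimension $d(d+3)/2$, where $d=\lfloor n^2/4\rfloor$. Its components of this dimension are $\Sigma_{\lfloor n/2\rfloor}$ and $\Sigma_{\lceil n/2\rceil}$.
\end{theo}

\begin{proof}
Let $m$ be the least integer such that a dense subset of $\cC$ has defect at most $m$. It exists, since every solution has defect at most $n$.

Suppose that a dense subset of $\cC$ is covered by $t\le10^{-8}n^4$ parameters. Since $N(a,b)\le D$, Lemma \ref{count} provides, on a dense subset, subspaces $B$ with
$$\varrho(\zL,B)\le t+\mu n^3\le2\cdot10^{-8}n^4,\qquad N(a,b)\ge D-2\cdot10^{-8}n^4 .$$
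We have $N(a,b)=\kappa a^2b^2+O(n^3)$ and $D=\kappa n^4/16+O(n^3)$, with $\kappa=\frac14$ or $\frac12$. Hence $a,b\ge2n/5$, and Proposition \ref{rank} gives
\begin{equation}\label{rec}
m\le360\,(t/n^3+\mu).
\end{equation}

By Theorem \ref{dec}, we may take $t=8n^{7/2}$. This shows that $m\le4\cdot10^{-6}n$. If $m\ge1$, Proposition \ref{boot} now allows $t=36m^2n^2$, which is less than $10^{-8}n^4$. Then (\ref{rec}) reads
$$m\le12960\,m^2/n+360\mu\le m/2+360\mu .$$
This proves (i).

If $\mu<1/720$, then $m=0$. By Proposition \ref{std}, $\cC$ lies in the union of the closed sets $\Sigma_b$, hence in one of them. Together with Proposition \ref{std}(ii), this proves (ii). Statements (iii) and (iv) follow from (ii) and the values of $D_b$.
\end{proof}

Projection identifies the divergence-free quadratic Poisson tensors of $V$ with the Poisson structures of $\mathbb P(V)$ \cite{Bo}, \cite{Pol}; see \cite[Section 2.2]{Py}.

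\begin{cor}
For large $n$, the variety of Poisson structures of $\mathbb P^{n-1}$ has dimension $n^2(n^2+12)/64$ if $n$ is even, and $(n^2-1)(n^2+15)/64$ if $n$ is odd. Its only component of this dimension is the union of the $\cN(B)$ with $\dim B=\lceil n/2\rceil$.
\end{cor}

\begin{proof}
The divergence is the trace used in Proposition \ref{std}. So the divergence-free part of $\Sigma_b$ is $\bigcup_B\cN(B)$, of dimension $D_b-ab$ when $a,b\ge2$. As above, this number is largest only for $b=\lceil n/2\rceil$, where it exceeds $D-n^2$. Apply Theorem \ref{main}(ii).
\end{proof}

Let $\mathrm{QDef}_n$ be the germ, at the polynomial ring, of the variety of quadratic algebras on $n$ generators whose Hilbert series agrees with $(1-t)^{-n}$ up to degree $3$. By a theorem of Kontsevich \cite[Proposition 6]{Ko}, in the form given in \cite[Section 2.1]{Py}, the semiclassical limit identifies the tangent cone of $\mathrm{QDef}_n$ with the cone of quadratic Poisson tensors, and this identification extends to an isomorphism of germs.

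\begin{cor}
For large $n$, the germ $\mathrm{QDef}_n$ has the dimension given in Theorem \ref{main}(iii), and it has exactly one irreducible component of this dimension.
\end{cor}

\begin{proof}
The components of a cone correspond to those of its germ at the vertex.
\end{proof}

\section{Cohomology spaces of the generic structure}

We now work in the Poisson case, with $b=\lceil n/2\rceil$. Choose coordinates $x_1,\dots,x_a$, $y_1,\dots,y_b$ such that $B=\{x=0\}$. Set $\xi_k=\partial_{x_k}$ and $\eta_l=\partial_{y_l}$. Let
$$\cA=\C[x,y]\otimes\wedge[\xi,\eta],\qquad R=\C[x]\otimes\wedge[\eta]\subset\cA .$$
Bidegree $(r,p)$ refers to $p$-vector fields with coefficients of degree $r$. Thus $R^{2,2}=\cN(B)$ and $R^{1,1}=\fa_B$. In this section $\partial_\zL$ is the Schouten bracket with $\zL$ on all of $\cA$, and $H^{r,p}(\zL)$ is its cohomology. For $\rho\in R^{2,2}$, define the Jacobian algebra
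$$\cJ=R\big/\big(\partial\rho/\partial x_k,\ \partial\rho/\partial\eta_l\big).$$

\begin{theo}\label{coh}
Fix $L$, and let $n$ be large with respect to $L$. For general $\rho\in\cN(B)$ and $v\in\fa_B$, set $\zL=\rho+v\wedge\cE$. In all bidegrees $(r,p)$ with $r+p\le L$, we have:

(i) $H^{r,p}(\zL)=0$ if $r\ne p$, and $H^{p,p}(\zL)\simeq\cJ^{p,p}\oplus\cE\wedge\cJ^{p-1,p-1}$.

(ii) $H^{r,p}(\rho)\simeq\cJ^{r,p}\oplus\cE\wedge\cJ^{r-1,p-1}$.

(iii) The dimension of $\cJ^{r,p}$ is the coefficient of $s^rt^p$ in
$$\frac{(1+t)^b\,(1-st^2)^a}{(1-s)^a\,(1+s^2t)^b\,(1-s^2t^2)}.$$
In particular, for $L\ge2$, the stabilizer is $\g_\zL=\fa_B\oplus\C\cE$, and it generates the Poisson cohomology of $\zL$ in this range.
\end{theo}

List the $x_k,\eta_l$ as $z_1,\dots,z_n$, and the corresponding $\xi_k,y_l$ as $z_1^*,\dots,z_n^*$. The derivation $\partial_\rho$ vanishes on $R$ and sends $z_i^*$ to $f_i=\pm\partial\rho/\partial z_i$. So $(\cA,\partial_\rho)$ is a Koszul complex. We grade it by the degree $h$ in the $z_i^*$. The diagonal vector fields $Y_i=z_iz_i^*$ add up to $\cE$, which is a cocycle. Hence $\bar\cA=\cA/\cE\cA$ is again a complex.

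We shall show that its cohomology is concentrated in degree $h=0$. To do so, we estimate a Laplacian, in the manner of Kostant \cite{Kos}, for one sparse tensor. Set $\epsilon_i=1$ if $z_i$ is one of the $x_k$, and $\epsilon_i=-1$ otherwise.

\begin{lem}\label{design}
There is a family of subsets of $\{z_1,\dots,z_n\}$, called blocks, each made of two $x_k$ and two $\eta_l$, with the following properties.

(i) Two distinct generators lie in at most one block.

(ii) Each generator lies in at least $n/4-o(n)$ blocks.

(iii) Let $g_{ij}=1$ if $i\ne j$ and $z_i,z_j$ share a block, and $g_{ij}=0$ otherwise. Then
$$\sum_{i,j}\epsilon_i\epsilon_jg_{ij}\,c_i\bar c_j\ge-o(n)\sum_i|c_i|^2\quad\text{whenever }\sum_ic_i=0 .$$
\end{lem}

\begin{proof}
By the prime number theorem for progressions, there is a prime $q\equiv1\bmod4$ with $b\le q=n/2+o(n)$. Choose $\gamma\in\mathbb F_q\setminus\{0,\pm1\}$ such that $(\gamma+1)/(\gamma-1)$ is not a square. Start with symbols $x_k,\eta_l$ indexed by $\mathbb F_q$, and with the blocks
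$$\{x_{s+t},\,x_{s-t},\,\eta_{s+\gamma t},\,\eta_{s-\gamma t}\},\qquad s\in\mathbb F_q,\quad t\text{ a nonzero square, up to sign.}$$
Two $x$'s, or two $\eta$'s, determine $s$ and $\pm t$. The symbols $x_k,\eta_l$ share a block when $l-k=(\gamma-1)t$ or $l-k=-(\gamma+1)t$ for a nonzero square $t$. For $k\ne l$ this happens in exactly one way. So (i) holds, and each symbol lies in $(q-1)/2$ blocks.

The graph $(g_{ij})$ consists of two Paley graphs, whose least eigenvalue is $-(1+\sqrt q)/2$, joined by a complete bipartite graph minus a matching.

Now keep $a$ symbols $x_k$ and $b$ symbols $\eta_l$, and discard the blocks that contain any other symbol. By (i), each remaining generator loses $o(n)$ blocks, which gives (ii). The new matrix $(g_{ij})$ differs from a principal submatrix of the old one by a symmetric matrix with absolute row sums $o(n)$. It remains to consider the complete bipartite graph. When $\sum c_i=0$, it contributes $2|\sum_{\epsilon_i=1}c_i|^2\ge0$ to the sum in (iii).
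\end{proof}

\begin{proof}[Proof of Theorem \ref{coh}]
Give $\cA$ the Hermitian product for which $\|1\|=1$ and multiplication by each generator is adjoint to the corresponding derivative. Monomials are then orthogonal. We denote adjoints by $\dagger$, and identify elements of $\cA$ with multiplication operators. All estimates refer to total degree at most $L$, with constants depending on $L$.

We repeatedly use the following observation. Consider a sum of operators $\pm m'm^\dagger$, where $m,m'$ are monomials of bounded degree. If each monomial occurs a bounded number of times as $m$ and as $m'$, then the sum has norm $O(1)$. Indeed, its matrix has boundedly many bounded entries in each row and column.

\emph{Step 1: harmonic representatives.} On $\cA^{r,p}$ we have $\cE\cE^\dagger+\cE^\dagger\cE=n+r-p$. Hence, in our range, multiplication by $\cE$ identifies $\bar\cA$ with $\cE\cA$, and $\|\cE^\dagger\sigma\|^2=(n+r-p)\|\sigma\|^2$ for $\sigma\in\cE\cA$.

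Let $d$ be a differential of bidegree $(1,1)$ that anticommutes with $\cE$, and assume that $\cE^\dagger d+d\cE^\dagger$ has norm $O(1)$. Set $\Delta=dd^\dagger+d^\dagger d$. Any class of $(\bar\cA,d)$ has a representative $\tau$ orthogonal to $\cE\cA+d\cA$. It satisfies $\cE^\dagger\tau=0$, $d^\dagger\tau=0$ and $d\tau\in\cE\cA$. Therefore
\begin{equation}\label{harm}
\langle\Delta\tau,\tau\rangle=\|d\tau\|^2=\frac{\|(\cE^\dagger d+d\cE^\dagger)\tau\|^2}{n+r-p}=O(1/n)\,\|\tau\|^2 .
\end{equation}

\emph{Step 2: the Koszul complex.} For a set $I$ of generators, let $m_I$ be their product in a fixed order. Take $\rho=\sum_Im_I$, summed over the blocks of Lemma \ref{design}. Then
$$d=\partial_\rho=\sum_I\sum_{i\in I}\pm\,m_{I\setminus i}\,(z_i^*)^\dagger .$$
The operator $\cE^\dagger d+d\cE^\dagger$ is a sum of terms $\pm\,m_{I\setminus\{i,j\}}(z_i^*z_j^*)^\dagger$ with $i\neq j$ in $I$. By Lemma \ref{design}(i), it has norm $O(1)$.

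In $\Delta$, move all derivatives to the right. The terms without contraction cancel, and we get
$$\Delta=\sum_if_if_i^\dagger+\sum\pm\,z_j^*\,m_{I\setminus(\{i\}\cup C)}\,\big(z_i^*\,m_{I'\setminus(\{j\}\cup C)}\big)^\dagger .$$
The second sum runs over blocks $I,I'$, elements $i\in I$ and $j\in I'$, and nonempty sets $C\subset(I\setminus i)\cap(I'\setminus j)$. Its terms are of three kinds.
\begin{itemize}
\item Those with $I=I'$, $i=j$ and $|C|=3$ add up to $\sum_i\nu_i\,z_i^*(z_i^*)^\dagger$, where $\nu_i$ is the number of blocks through $z_i$.
\item Those with $I=I'$, $i\ne j$ and $|C|=2$ add up to $\sum\epsilon_i\epsilon_jg_{ij}\,Y_jY_i^\dagger$. The signs are read from $\langle\Delta Y_i,Y_j\rangle=\langle dY_i,dY_j\rangle$, since $dY_i=\epsilon_i\sum_{I\ni i}m_I$ up to a global sign.
\item The other terms add up to an operator of norm $O(1)$. If $I=I'$, the annihilated monomial involves two distinct indices of $I$, so it determines $I$. If $I\ne I'$, then $C$ is a single element $c$, and the annihilated monomial involves $i$ and two indices of $I'$. It determines $I'$, leaves two choices for $c$, and then $\{i,c\}$ determines $I$. The same reasoning applies to the created monomial.
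\end{itemize}
Let $\tau$ be a representative as in Step 1, homogeneous of degree $h\ge1$. The vectors $c_i=Y_i^\dagger\tau$ have sum $\cE^\dagger\tau=0$, and $\sum\|c_i\|^2\le L^2\|\tau\|^2$. By Lemma \ref{design}(ii) and (iii),
$$\langle\Delta\tau,\tau\rangle\ge\big(n/4-o(n)\big)\|\tau\|^2 .$$
With (\ref{harm}), this forces $\tau=0$.

The vanishing of finitely many cohomology spaces is an open condition. So, for general $\rho$, the cohomology of $(\bar\cA,\partial_\rho)$ in our range is concentrated in degree $h=0$, where it equals $\cJ$.

Taking Euler characteristics gives (iii). Indeed, $\partial_\rho$ preserves the bigrading in which $x_k,\eta_l,\xi_k,y_l$ have weights $s,t,st^2,s^2t$. Count elements with the sign $(-1)^h$. Then $\cA$ has the series $(1+t)^b(1-st^2)^a(1-s)^{-a}(1+s^2t)^{-b}$. In our range, this is $1-s^2t^2$ times the series of $\bar\cA$.

\emph{Step 3: the Euler term.} For $\tau\in\cA^{r,p}$,
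$$[v\wedge\cE,\tau]=\pm\big((r-p)\,v\wedge\tau-\cE\wedge[v,\tau]\big).$$
So $\partial_\zL$ induces $\partial_\rho\pm(r-p)\,v$ on $\bar\cA$.

Take first $\rho=0$ and $v=\sum_{k\le a}x_k\eta_k$, and let $d$ be multiplication by $v$. Then $\Delta\ge a-L$. Moreover, $\cE^\dagger d+d\cE^\dagger=\sum_k(x_ky_k^\dagger\pm\eta_k\xi_k^\dagger)$ has norm $O(1)$. By (\ref{harm}), the complex $(\bar\cA,d)$ is acyclic in our range. By openness, for general $(\rho,v)$, the complex $(\bar\cA,\partial_\zL)$ has no cohomology there when $r\ne p$. For $r=p$, it is the complex of Step 2.

\emph{Step 4: conclusion.} Use the long exact sequence of
$$0\to\cE\cA\to\cA\to\bar\cA\to0,$$
in which $\cE\cA$ is $\bar\cA$ shifted by $(1,1)$. For $r\ne p$, it gives $H^{r,p}(\zL)=0$. The classes of $\cJ$ are represented by elements of $R$. These are cocycles of $\partial_\rho$ and, if $r=p$, of $\partial_\zL$. So the connecting maps vanish, which proves (i) and (ii). Finally, $\g_\zL=H^{1,1}(\zL)$, and $R^{p,p}$ is spanned by products of elements of $R^{1,1}$.
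\end{proof}

\noindent{\bf Remark.} Theorem \ref{coh} gives
$$\dim H^{2,2}(\zL)=N(a,b)-a^2-b^2+1+ab.$$
The quadratic $2$-coboundaries form a space of dimension $n^2-ab-1$. So the quadratic $2$-cocycles form a space of dimension $N(a,b)+2ab=D$. This confirms, independently of Sections 3--5, that $\Sigma_{\lceil n/2\rceil}$ is a component. It also shows that the scheme of quadratic Poisson tensors is generically smooth along this component.

\section{High-dimensional phenomena}

In the sense of dimension, strong $r$-matrix generation is the rule for large $n$. This remains true over $\mathbb R$. Real points are dense in $\Sigma_b$, and a general real standard tensor determines its subspace $B$, which is therefore real. Hence the real quadratic Poisson tensors form a set of dimension $D$. Outside a subset of smaller dimension, they are induced by a real $r$-matrix in their stabilizer.

The order $n^3$ of the gap in Theorem \ref{main} cannot be improved. Take the direct sum of a standard tensor of $\C^{n-2}$ and the tensor $x_1x_2\,\partial_1\wedge\partial_2$ of $\C^2$. These sums depend on $D-O(n^3)$ parameters. They are not standard, because their divergence is not nilpotent.

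The classes called preferential in \cite{AKMP} are those generated by Casimirs and by the stabilizer. By Theorem \ref{coh}, they exhaust the cohomology of the generic tensor in the stable range. Singular classes, which are frequent in dimension three, can occur for this tensor only in degrees that grow with $n$.

The hypothesis that $n$ is large is essential. For $n=4$, our formula gives $11$, whereas there is a divergence-free family of dimension $21$ \cite{Py}. The threshold that comes out of our proof is very large, and we have not tried to optimize it. We also do not decide which tensors outside the standard components come from $r$-matrices.

\end{document}
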